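\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{conv}[lem]{Convention}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:\nolinkurl{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\indx}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CCC}{\mathfrak{C}}
\newcommand{\Ui}{\widetilde{\mathbf{U}}^\imath}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\aTh}{\boldsymbol{\acute{\Theta}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
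\newcommand{\bz}{\mathbf{z}}
\newcommand{\hdiff}{D_\mu^\lambda}
\newcommand{\Pol}{\operatorname{Pol}_\mu^\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\LHS}{\operatorname{LHS}}
\newcommand{\RHS}{\operatorname{RHS}}
\newcommand{\mi}{^{-1}}
\newcommand{\hlf}{^{\frac12}}
\newcommand{\mhlf}{^{-\frac12}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title[A short proof of the GKLO theorem for shifted QSP]
{A short proof of the GKLO theorem for shifted quantum affine symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Li and Prze\'{z}dziecki on GKLO representations of shifted quantum affine symmetric pairs of split simply-laced type. The Serre relations are deduced from the quadratic ones by comparing the poles of two rational functions. The argument also corrects a sign in the theorem, and computes an obstruction caused by the summands without a difference operator.
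\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gerasimov, Kharchev, Lebedev and Oblezin (GKLO) discovered that Yangians and quantum affine algebras act by explicit difference operators \cite{GKLO, GKLOq}. Shifted versions of these actions link quantum algebras to affine Grassmannian slices and Coulomb branches \cite{KWWY, BFN, FT19}, and have analogues for twisted Yangians \cite{BPT, LWW25}. For shifted quantum affine symmetric pairs, the formulae were found by Li and Prze\'{z}dziecki \cite[Theorem 3.5]{LP} in split simply-laced type, and by Lu, Wang and Weekes \cite{LWW26} in quasi-split $\mathsf{ADE}$ type.

Both \cite{LP} and \cite{LWW26} check the defining relations directly. Each current is a sum of operators of three kinds, which leads to many cases, above all in the cubic Serre relation. Shen, Su, Wang and Xiong \cite{SSWX} obtain related formulae from Coulomb branches, in a setting where the vertices fixed by the involution are pairwise non-adjacent. Most recently, Appel, Li, Prze\'{z}dziecki and Vlaar \cite[\S 9]{ALPV} constructed such representations, in greater generality, by restriction from shifted quantum loop algebras. Their derivation is brief once two theorems are granted: the ordinary GKLO theorem \cite[Theorem 7.1]{FT19}, and a shifted version of the Drinfeld coaction of Lu and Pan. Each of these is proved by its own check of all the defining relations, the Serre relations included.

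Here we give a proof which uses nothing beyond partial fractions. It rests on two observations. First, the product of two opposite difference operators is, up to a simple factor, a residue of the Cartan current. The commutation relations of the complicated operators $X_{i,k}$ therefore follow formally from those of the simpler $X'_{i,k}$, and only three one-line computations remain. Secondly, the cubic terms need not be sorted into cases. By the quadratic relations, both sides of the Serre relation are sums of residues of \emph{the same} rational function. The sum on the right has one more pair of terms, and these vanish exactly when the Cartan current has a zero at the relevant point.

We treat the operators of \cite{LP} in their original generality. The printed statement needs two amendments, each forced by a one-dimensional example (Remarks \ref{rem: sign} and \ref{rem: example}). The element $\KK_i$ must go to $-\kappa_i$ rather than $\kappa_i$, which only renames a free parameter. Moreover, when summands without a difference operator are present, it matters how the denominators in the Serre relation are read. With the reading used in the proof in \cite{LP}, we establish the relation for all representation data. With the power series reading of \cite{LW21} there is an error term, which we compute exactly.

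Several ingredients come from earlier work. The reduction of the quadratic relations to residues and exchange relations is the standard one \cite[Appendix C]{FT19}, and the four lemmas in \S \ref{sec: aux} have counterparts in \cite[\S 4.1]{LP}. Similar uniform labellings of the summands appear in \cite{LWW26, SSWX}. A form of the simplification in \S \ref{sec: RHS} is given in \cite[Lemma 2.3]{LWW26}, and quadratic relations are used to check Serre relations in \cite[Appendix A]{SSWX}. The principle that a Serre relation amounts to a vanishing (or `wheel') condition goes back to Feigin and Odesskii and to Enriquez \cite{Enr}. None of these results is assumed below.

\section{Shifted quantum affine symmetric pairs}

Fix $q \in \C^\times$ with $q^2 \neq 1$, and put $\rho = (q-q\mi)\mi$, $[2] = q+q\mi$ and $[x,y]_v = xy - vyx$. We write $\delta(z) = \sum_{r \in \Z} z^r$ and $\Sym_{z,w} f(z,w) = f(z,w) + f(w,z)$.

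Let $\indx$ be the vertex set of a finite graph with no loops or multiple edges, and let $(a_{ij})$ be its Cartan matrix. The notation $i \sim j$ means that $a_{ij} = -1$. Given an integral coweight $\mu$, denote by $\mu_i$ its pairing with the $i$-th simple root, and form the series
\begin{gather*}
\bA_i(z) = \sum_{r \in \Z} A_{i,r} z^r, \qquad
\bTh_i(z) = z^{-\mu_i} + (q-q\mi)\sum_{r > -\mu_i} \Theta_{i,r} z^r, \\
\aTh_i(z) = \frac{1-q^{-2}\CCC z^2}{1-\CCC z^2}\,\bTh_i(z).
\end{gather*}

\begin{defi}[\cite{LW21, LP}]
The algebra $\Ui_\mu$ has generators $A_{i,r}$, $\Theta_{i,r}$ and central generators $\KK_i^{\pm1}$, $\CCC^{\pm1}$. Its relations are
\begin{gather}
\bTh_i(z)\bTh_j(w) = \bTh_j(w)\bTh_i(z), \label{R1} \\
\bTh_i(z)\bA_j(w) = \frac{(1-q^{-a_{ij}}zw\mi)(1-q^{a_{ij}}zw\CCC)}{(1-q^{a_{ij}}zw\mi)(1-q^{-a_{ij}}zw\CCC)}\,\bA_j(w)\bTh_i(z), \label{R2} \\
\bA_i(z)\bA_j(w) = \bA_j(w)\bA_i(z) \qquad (a_{ij}=0), \label{R3} \\
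(q\mi z-w)\bA_i(z)\bA_j(w) = (z-q\mi w)\bA_j(w)\bA_i(z) \qquad (i \sim j), \label{R4} \\
\Sym_{z,w} (q^2z-w)\bA_i(z)\bA_i(w) = q^{-2}\rho\,\KK_i\,\delta(\CCC zw) \Sym_{z,w} (q^2w-z)\bTh_i(z), \label{R5}
\end{gather}
together with the Serre relations, for $i \sim j$:
\begin{multline} \label{R6}
\Sym_{w_1,w_2}\big(\bA_i(w_1)\bA_i(w_2)\bA_j(z) - [2]\bA_i(w_1)\bA_j(z)\bA_i(w_2) + \bA_j(z)\bA_i(w_1)\bA_i(w_2)\big) \\
= -\rho\,\KK_i\,\delta(\CCC w_1w_2) \Sym_{w_1,w_2}
\frac{[2]z\,[\bTh_i(w_2),\bA_j(z)]_{q^{-2}} + (w_1+w_2)[\bA_j(z),\bTh_i(w_2)]_{q^{-2}}}{w_1-q^2w_2}.
\end{multline}
\end{defi}

\begin{conv} \label{conv}
The fractions in $\aTh_i(z)$ and in \eqref{R2} are expanded in powers of $z$. For \eqref{R6} we distinguish two readings. In the \emph{series reading}, which is that of \cite{LW21}, the fraction is expanded in powers of $w_2/w_1$ before symmetrizing. No expansion is specified in \cite{LP}, and the proof in \cite[\S 5.2]{LP} uses what we call the \emph{pointwise reading}. The right-hand side is put over the common denominator
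\[
E(w_1,w_2) = (w_1-q^2w_2)(w_2-q^2w_1),
\]
the image of the numerator is written as a finite sum of delta functions, and each term is divided by the value of $E$ on its support. Either reading implies the relation with its denominators cleared.
\end{conv}

\section{GKLO representations}

\subsection{Representation data}

Orient the edges of the graph. Let $\lambda$ be a dominant coweight such that $\lambda - \mu$ is a combination of simple coroots with coefficients $m_i \in \Z_{\geq 0}$. Then
\begin{equation} \label{eq: weights}
\lambda_i - \mu_i = 2m_i - \sum_{j \sim i} m_j.
\end{equation}
A \emph{representation datum} consists of such a $\lambda$ and a tuple $\boldsymbol\theta \in \{0,1\}^{\indx}$ with $\theta_i\theta_j = 0$ whenever $i \sim j$. We also fix $C, \kappa_i \in \C^\times$ and a square root $c = C\mhlf$. For any invertible $p$, put
\[
p^* = C\mi p\mi = c^2/p.
\]

\subsection{Algebra of difference operators}

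Take the ring of complex Laurent polynomials in $\bz_{i,r}\hlf$ and $\bw_{i,k}\hlf$, where $i \in \indx$, $1 \leq r \leq \lambda_i$ and $1 \leq k \leq m_i$. Let $\Pol$ be its localization at
\begin{equation} \label{eq: loc}
\bw_{i,k} - q^{2n}\bw_{i,l}, \qquad \bw_{i,k} - q^{2n}\bw_{i,l}^*, \qquad \bw_{i,k}^2 - q^{4n+2}c^2, \qquad (\bw_{i,k} - q^{2n}c)^{\theta_i},
\end{equation}
for $k \neq l$ and $n \in \Z$. The algebra $\hdiff$ is the skew Laurent polynomial ring over $\Pol$ in commuting variables $\bu_{i,k}$, where $\bu_{i,k}\bw_{i,k}\hlf = q\,\bw_{i,k}\hlf\bu_{i,k}$ and $\bu_{i,k}$ commutes with the other variables.

\subsection{Special operators}

Put
\begin{gather*}
W_i^-(z) = \prod_{l=1}^{m_i}(z-q^{-2}\bw_{i,l}), \qquad W_i^+(z) = \prod_{l=1}^{m_i}(z-\bw_{i,l}^*), \\
W_i(z) = W_i^+(z)W_i^-(z), \qquad Z_i(z) = \prod_{r=1}^{\lambda_i}(z-\bz_{i,r})(z-\bz_{i,r}^*),
\end{gather*}
and let $W_{i,k}(z)$ be $W_i(z)$ without the two factors indexed by $l=k$.

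\begin{defi}[\cite{LP}]
With $\bw = \bw_{i,k}$ and $\Pi_i = \prod_l \bw_{i,l}\mhlf \prod_{j \to i}\prod_l \bw_{j,l}\hlf$, let
\begin{align*}
X_{i,k} &= q\rho\,\Pi_i \left(\frac{\bw-qc}{\bw-c}\right)^{\theta_i}
\frac{Z_i(\bw)\prod_{i \to j}W_j(q\mi\bw)\prod_{j \to i}W_j^+(q\mi\bw)}{\bw\,(q^{-2}\bw-\bw^*)\,W_{i,k}(q^{-2}\bw)}\,\bu_{i,k}, \\
X'_{i,k} &= -q\rho\,\Pi_i\mi \left(\frac{q^{-2}\bw-q\mi c}{q^{-2}\bw-c}\right)^{\theta_i}
\frac{\prod_{j \to i}W_j^-(q^{-3}\bw)}{\bw\,(q^{-2}\bw-\bw^*)\,W_{i,k}(q^{-2}\bw)}\,\bu_{i,k}\mi, \\
X''_i &= \frac{\prod_r(\bz_{i,r}\hlf - c\,\bz_{i,r}\mhlf)\prod_{j \sim i}\prod_l(\bw_{j,l}\hlf - qc\,\bw_{j,l}\mhlf)}
{\prod_l(\bw_{i,l}\hlf - c\,\bw_{i,l}\mhlf)(\bw_{i,l}\hlf - q^2c\,\bw_{i,l}\mhlf)}.
\end{align*}
\end{defi}

\subsection{GKLO homomorphism}

Let $\rho'_i = C^{\mu_i}q^{2(\mu_i-\lambda_i)}$, and let $\tau_i$ be a square root of $(-1)^{\mu_i}\kappa_i\rho'_i\,q^{3(\lambda_i-\mu_i)}(1+q)^{-2}$. Consider the assignment
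\begin{equation} \label{eq: GKLO}
\begin{aligned}
\KK_i &\mapsto -\kappa_i, \qquad \CCC \mapsto C, \\
\aTh_i(z) &\mapsto \vartheta_i(z) := \rho'_i \left(\frac{(z-qc)(z-q\mi c)}{(z-c)^2}\right)^{\theta_i}
\frac{Z_i(z)\prod_{j \sim i}W_j(q\mi z)}{z^{\mu_i}\,W_i(z)W_i(q^{-2}z)}, \\
\bA_i(z) &\mapsto \theta_i\tau_i\,\delta(z/c)X''_i + \sum_{k=1}^{m_i}\Big(\kappa_i\rho'_i z^{-\mu_i}\delta(z/\bw_{i,k})X_{i,k} + \delta(q^{-2}Cz\bw_{i,k})X'_{i,k}\Big),
\end{aligned}
\end{equation}
in which $\vartheta_i(z)$ is expanded at $z=0$.

\begin{thm} \label{thm: main}
Let $(\lambda,\boldsymbol\theta)$ be any representation datum.
\begin{enumerate}
\item The assignment \eqref{eq: GKLO} preserves \eqref{R1}--\eqref{R5}, and it preserves \eqref{R6} in the pointwise reading. In particular, if \eqref{R6} is imposed with its denominators cleared, then \eqref{eq: GKLO} extends to a unique homomorphism of $\C[\bz_{i,r}^{\pm\frac12}]$-algebras
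\[
\Phi_\mu^\lambda \colon \Ui_\mu[\bz_{i,r}^{\pm\frac12}] \longrightarrow \hdiff.
\]
\item In the series reading, the images of the two sides of \eqref{R6} satisfy
\begin{equation} \label{eq: defect}
\RHS - \LHS = \theta_j\,q\mi\kappa_i\tau_j\,\vartheta_i(qc)X''_j\,\delta(z/c)\Sym_{w_1,w_2}\delta(qw_1/c)\,\delta(q\mi w_2/c).
\end{equation}
In this reading, $\Phi_\mu^\lambda$ therefore exists if and only if $\theta_j = 0$ for every vertex $j$ which has a neighbour. For arbitrary $\boldsymbol\theta$, it exists once $\hdiff$ is divided by the central elements $Z_i(qc)$, for all $i$ adjacent to a vertex $j$ with $\theta_j=1$.
\end{enumerate}
\end{thm}

Part (1) is what is verified in \cite{LP}, with the sign of $\KK_i$ corrected. Relations \eqref{R1}--\eqref{R5} are treated in \S \ref{sec: one}, and \eqref{R6} in \S \ref{sec: two}.

\begin{rem} \label{rem: sign}
The theorem is printed in \cite{LP} with $\KK_i \mapsto \kappa_i$. To see that the sign must change, take one vertex, $\lambda=\mu=0$, $\theta=1$ and $c=1$. Then $\bA(z) \mapsto \tau\delta(z)$ with $\tau^2 = \kappa(1+q)^{-2}$, and $\bTh(z) \mapsto 1 + (2-[2])z + \cdots$. The constant term of \eqref{R5} becomes $2(q^2-1)\tau^2 = 2\rho(2-[2])\KK$, that is, $\KK = -\kappa$.
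\end{rem}

\begin{rem} \label{rem: example}
The error term \eqref{eq: defect} can also be seen by hand. Take two vertices $i \sim j$, with $\lambda=\mu=0$, $\theta_i=0$ and $\theta_j=1$. Then $A_{i,0} \mapsto 0$ and $A_{j,0} \mapsto \tau_j \neq 0$. This violates the constant term of \eqref{R6} in the series reading, which is the familiar relation
\[
A_{i,0}^2A_{j,0} - [2]A_{i,0}A_{j,0}A_{i,0} + A_{j,0}A_{i,0}^2 = -q\mi\KK_iA_{j,0}.
\]
\end{rem}

\begin{rem}
Every datum still gives a representation in the series reading, after a change of shift. Let $\nu$ be the sum of the fundamental coweights at the vertices adjacent to the support of $\boldsymbol\theta$. Apply part (2) to $\lambda+\nu$ and $\mu+\nu$, and specialize each new variable $\bz_{i,\lambda_i+1}$ to $qc$. The result is a homomorphism $\Ui_{\mu+\nu}[\bz_{i,r}^{\pm\frac12}] \to \hdiff$.
\end{rem}

\section{Proof: part I} \label{sec: one}

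From now on, generating series stand for their images under \eqref{eq: GKLO}. Let $F$ be the fraction field of $\Pol$. We compute in the skew Laurent polynomial ring over $F$ in the $\bu_{i,k}$, which contains $\hdiff$.

\subsection{Notation}

Label the summands of $\bA_i(z)$ by a set $S_i$, as in the following table. The last row is present only if $\theta_i=1$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
s & \bar s & x_s & Y_s & \bu_s \\ \hline
(i,k,+) & (i,k,-) & \bw_{i,k} & \kappa_i\rho'_i\,\bw_{i,k}^{-\mu_i}X_{i,k} & \bu_{i,k} \\
(i,k,-) & (i,k,+) & q^2\bw_{i,k}^* & X'_{i,k} & \bu_{i,k}\mi \\
(i,0) & (i,0) & c & \tau_iX''_i & 1
\end{array}
\]
We say that $s$ has type $+$, $-$ or $0$, respectively. Thus
\[
\bA_i(z) = \sum_{s \in S_i}\delta(z/x_s)\,Y_s, \qquad Y_s = f_s\bu_s \quad\text{with } f_s \in F^\times.
\]
Let $\sigma_s$ be the automorphism of $F$ given by conjugation with $\bu_s$. Then
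\begin{equation} \label{eq: sigma}
\sigma_s(x_{\bar s}) = x_s^*, \qquad \sigma_s(x_s) = q^2x_s \ \text{ if } s \neq \bar s, \qquad \sigma_s(x_t) = x_t \ \text{ if } t \notin \{s,\bar s\}.
\end{equation}

Next, put
\[
\br{z}{p} = z\mi(1-z/p)(1-z/p^*) = C(z+z^*-p-p^*).
\]
This bracket is unchanged by $z \mapsto z^*$ and by $p \mapsto p^*$. Since $(z-p)(z-p^*) = c^2z\br{z}{p}$, we have $Z_i(z) = \prod_r c^2z\br{z}{\bz_{i,r}}$ and
\begin{equation} \label{eq: W}
\begin{aligned}
W_j(q\mi z) &= \prod_l q^{-2}c^2z\,\br{z}{q\mi\bw_{j,l}}, \\
W_i(z)W_i(q^{-2}z) &= \prod_l (q^{-2}c^2z)^2\br{z}{\bw_{i,l}}\br{z}{q^{-2}\bw_{i,l}}.
\end{aligned}
\end{equation}
By \eqref{eq: weights}, the monomial prefactors cancel against $\rho'_iz^{-\mu_i}$, which leaves
\begin{equation} \label{eq: theta}
\vartheta_i(z) = \left(\frac{\br{z}{qc}}{\br{z}{c}}\right)^{\theta_i}
\frac{\prod_r\br{z}{\bz_{i,r}}\prod_{j \sim i}\prod_l\br{z}{q\mi\bw_{j,l}}}{\prod_l\br{z}{\bw_{i,l}}\br{z}{q^{-2}\bw_{i,l}}}.
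\end{equation}
For $t = (j,l,\pm)$, with either sign, these factors can be written as
\begin{equation} \label{eq: factors}
\br{z}{q\mi\bw_{j,l}} = \br{z}{q\mi x_t}, \qquad \br{z}{\bw_{j,l}}\br{z}{q^{-2}\bw_{j,l}} = \br{z}{x_t}\br{z}{q^{-2}x_t}.
\end{equation}

Finally, define
\[
g_{ij}(x,y) = \frac{q^{a_{ij}}x-y}{x-q^{a_{ij}}y}, \qquad h_i(z) = \rho\kappa_i(z-z^*)\vartheta_i(z),
\]
where $g_{ij}=1$ if $a_{ij}=0$. By \eqref{eq: theta}, we have $h_i(z^*) = -h_i(z)$, and the poles of $h_i$ in $F^\times$ are simple and lie in $P_i = \{x_s, x_s^* \mid s \in S_i\}$. The points listed here are distinct, except that $c=c^*$.

For $f \in F(z)$, let $f(z)_+$ be the Laurent expansion at $0$. If $f$ has at most a simple pole at $p \in F^\times$, put $\res_p f = (1-z/p)f(z)|_{z=p}$. For example,
\begin{equation} \label{eq: basic res}
\res_p\frac{z-z^*}{\br{z}{p}} = -c^2 \quad\text{if } p \neq p^*, \qquad\quad \res_c\frac{z-z^*}{\br{z}{c}} = -2c^2.
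\end{equation}
The definition of $\aTh_i(z)$ gives
\begin{equation} \label{eq: h}
\rho\,\KK_i\,(z^*-q^{-2}z)\,\bTh_i(z) = h_i(z)_+.
\end{equation}

\subsection{Auxiliary results} \label{sec: aux}

Abbreviate $\delta_p(z,w) = \delta(z/p)\,\delta(w/p^*)$.

\begin{lem} \label{lem: delta}
Suppose that $f \in F(z)$ satisfies $f(z^*) = -f(z)$, and that its poles other than $0,\infty$ are simple and lie in $F$. Then $\res_{p^*}f = \res_pf$, and
\[
\delta(Czw)\big(f(z)_+ + f(w)_+\big) = \sum_{p \in F^\times}\delta_p(z,w)\res_pf.
\]
\end{lem}

\begin{proof}
The first claim follows from $1-z^*/p^* = -(p/z)(1-z/p)$. Next to $\delta(Czw)$ we may replace $w$ by $z^*$, which turns $f(w)_+$ into minus the expansion of $f(z)$ at $\infty$. Now $f$ is a Laurent polynomial plus $\sum_p(1-z/p)\mi\res_pf$, and the expansion of $(1-z/p)\mi$ at $0$ minus its expansion at $\infty$ is $\delta(z/p)$. Finally, $\delta(Czw)\delta(z/p) = \delta_p(z,w)$.
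\end{proof}

\begin{lem} \label{lem: Cartan}
For $t \in S_j$, we have
\[
\frac{\sigma_t(\vartheta_i(z))}{\vartheta_i(z)} = \frac{\br{z}{q^{-a_{ij}}x_t}}{\br{z}{q^{a_{ij}}x_t}} = g_{ij}(z,x_t)\,g_{ij}(z^*,x_t).
\]
\end{lem}

\begin{proof}
The second equality is immediate from the definitions. If $a_{ij}=0$ or $t$ has type $0$, both fractions equal $1$. Otherwise, by \eqref{eq: theta} and \eqref{eq: factors}, the part of $\vartheta_i(z)$ moved by $\sigma_t$ is $\br{z}{q\mi x_t}$ if $j \sim i$, and $\br{z}{x_t}\mi\br{z}{q^{-2}x_t}\mi$ if $j=i$. It remains to use $\sigma_t(x_t) = q^2x_t$.
\end{proof}

\begin{lem} \label{lem: product}
For $s \in S_i$, we have
\[
(q^2x_s-x_s^*)\,Y_sY_{\bar s} =
\begin{cases}
\res_{x_s}h_i & \text{if } s \neq \bar s, \\
\frac12\res_{c}h_i & \text{if } s = \bar s.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $s = (i,k,\pm)$ and $\bw = \bw_{i,k}$. By \eqref{eq: theta}, the functions
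\[
V(z) = \br{z}{\bw}\br{z}{q^{-2}\bw}\,\vartheta_i(z), \qquad R(z) = \frac{q\rho^2\kappa_ic^4\,V(z)}{(q^2z-z^*)(q^2z^*-z)}
\]
are invariant under $z \mapsto z^*$ and do not involve $\bw$. We claim that
\begin{equation} \label{eq: YY}
Y_sY_{\bar s} = R(x_s).
\end{equation}
Indeed, moving $\bu_{i,k}$ to the right gives
\begin{multline*}
X_{i,k}X'_{i,k} = \frac{-q\rho^2}{\bw^2(q^{-2}\bw-\bw^*)(\bw-q^{-2}\bw^*)} \\
\times \left(\frac{(\bw-qc)(\bw-q\mi c)}{(\bw-c)^2}\right)^{\theta_i}
\frac{Z_i(\bw)\prod_{j \sim i}W_j(q\mi\bw)}{W_{i,k}(\bw)W_{i,k}(q^{-2}\bw)}.
\end{multline*}
By \eqref{eq: GKLO} and \eqref{eq: W}, the second line times $\rho'_i\bw^{-\mu_i}$ is $(q^{-2}c^2\bw)^2V(\bw)$. This proves \eqref{eq: YY} for $s$ of type $+$. Conjugating it by $Y_{\bar s}$, we get $Y_{\bar s}Y_s = R(q^{-2}\bw) = R(q^2\bw^*)$, which is \eqref{eq: YY} for type $-$.

Now put $x = x_s$. Since $\br{x}{q^{-2}x} = -(q\rho c^2)\mi(q^2x^*-x)$, formulae \eqref{eq: factors} and \eqref{eq: basic res} yield
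\[
\res_xh_i = -\frac{\rho\kappa_ic^2\,V(x)}{\br{x}{q^{-2}x}} = (q^2x-x^*)R(x),
\]
as required.

For $s = (i,0)$, write $\vartheta_i(z) = V_0(z)\br{z}{qc}/\br{z}{c}$. We evaluate $V_0(c)$ from \eqref{eq: theta}, using $\br{c}{q^{-n}p} = -Cq^{-n}(p\hlf - q^nc\,p\mhlf)^2$ and \eqref{eq: weights}:
\[
\kappa_iV_0(c) = \kappa_i(-C)^{\mu_i}q^{\lambda_i-\mu_i}(X''_i)^2 = (1+q)^2\,Y_s^2.
\]
As $\br{c}{qc} = -(qc)\mi(q-1)^2$, formula \eqref{eq: basic res} gives
\[
\res_ch_i = -2c^2\rho\,\br{c}{qc}\,\kappa_iV_0(c) = 2(q^2-1)c\,Y_s^2. \qedhere
\]
\end{proof}

\begin{lem} \label{lem: exchange}
If $s \in S_i$, $t \in S_j$ and $t \notin \{s,\bar s\}$, then $Y_tY_s = g_{ij}(x_s,x_t)\,Y_sY_t$.
\end{lem}

\begin{proof}
If $a_{ij}=0$, neither operator shifts a variable occurring in the other, so they commute. Assume that $a_{ij} \neq 0$. By the condition on $\boldsymbol\theta$, the labels $s$ and $t$ are not both of type $0$. Put $g = g_{ij}$, $x = x_s$ and $y = x_t$. Since $g(x,y)g(y,x)=1$, the claim is symmetric in $s$ and $t$.

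We first eliminate type $+$. Let $s$ have this type. The automorphism $\sigma_t$ fixes $x$ and $R(z)/\vartheta_i(z)$, so \eqref{eq: YY}, Lemma \ref{lem: Cartan} and \eqref{eq: sigma} give
\[
Y_t\,Y_sY_{\bar s} = g(x,y)\,g(x^*,y)\,Y_sY_{\bar s}\,Y_t = g(x,y)\,Y_s\cdot g(x_{\bar s},y)\,Y_{\bar s}Y_t.
\]
If the claim holds for $(\bar s,t)$, the right-hand side equals $g(x,y)Y_sY_tY_{\bar s}$. Cancelling the invertible element $Y_{\bar s}$ then proves it for $(s,t)$.

We may therefore assume that $t = (j,l,-)$ and that $s$ has type $-$ or $0$. If both have type $-$ and $i \sim j$, we may also assume that $j \to i$. With $e_{st} = \sigma_t(f_s)/f_s$, the claim reads $e_{st}/e_{ts} = g(x,y)$. Put $\bw = \bw_{j,l} = q^2y^*$, and recall that $\sigma_t$ multiplies $\bw\hlf$ by $q\mi$ and $y$ by $q^2$.

\emph{Case $i \sim j$.} Here $e_{ts}=1$. For both types of $s$, the factor of $f_s$ involving $\bw$ is a constant multiple of $\bw\mhlf(x^*-qy^*)$. Hence
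\[
e_{st} = \frac{qx^*-y^*}{x^*-qy^*} = g(x,y).
\]

\emph{Case $i=j$, with $s$ of type $0$.} Again $e_{ts}=1$. The factor is $\bw(\bw-c)\mi(\bw-q^2c)\mi$, so
\[
e_{st} = \frac{\bw-c}{q^{-2}\bw-q^2c} = \frac{q^2c-y}{c-q^2y} = g(x,y).
\]

\emph{Case $i=j$, with $s$ of type $-$.} The factor is $\bw\hlf(x^*-y^*)\mi(x^*-q^{-2}y)\mi$, so
\[
e_{st} = \frac{x-y}{x-q^2y}\cdot\frac{qc^2-q\mi xy}{c^2-xy}.
\]
Exchanging $x$ and $y$ gives $e_{ts}$. The second fraction is symmetric, and so $e_{st}/e_{ts} = (q^2x-y)/(x-q^2y) = g(x,y)$.
\end{proof}

\subsection{The quadratic relations}

By \eqref{eq: theta}, we have $\vartheta_i(z)_+ \in z^{-\mu_i}(1+z\Pol[[z]])$. Thus \eqref{eq: GKLO} assigns a well-defined element of $\hdiff$ to each generator, which gives the uniqueness of $\Phi_\mu^\lambda$ and relation \eqref{R1}.

The fraction in \eqref{R2} is $\br{z}{q^{a_{ij}}w}/\br{z}{q^{-a_{ij}}w}$. Hence Lemma \ref{lem: Cartan}, expanded at $z=0$, proves \eqref{R2} for each summand $\delta(w/x_t)Y_t$ of $\bA_j(w)$.

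Next, we have
\begin{equation} \label{eq: AA}
\bA_i(z)\bA_j(w) = \sum_{s \in S_i,\ t \in S_j}\delta(z/x_s)\,\delta\big(w/\sigma_s(x_t)\big)\,Y_sY_t.
\end{equation}
For $i \neq j$, relations \eqref{R3} and \eqref{R4} follow term by term from \eqref{eq: sigma} and Lemma \ref{lem: exchange}. For $i=j$, multiply \eqref{eq: AA} by $q^2z-w$ and symmetrize. The terms with $t \notin \{s,\bar s\}$ cancel in pairs, by Lemma \ref{lem: exchange}. Those with $t = s \neq \bar s$ vanish, because they are supported on $w=q^2z$. Those with $t=\bar s$ add up to $\sum_s(\delta_{x_s}+\delta_{x_s^*})(q^2x_s-x_s^*)Y_sY_{\bar s}$. Lemma \ref{lem: product} and the equality $\res_{p^*}h_i = \res_ph_i$ now give
\begin{equation} \label{eq: quadratic}
\Sym_{z,w}(q^2z-w)\bA_i(z)\bA_i(w) = \sum_{p \in P_i}\delta_p(z,w)\res_ph_i.
\end{equation}
By \eqref{eq: h}, the right-hand side of \eqref{R5} is $\delta(Czw)(h_i(z)_+ + h_i(w)_+)$. This is the same sum, by Lemma \ref{lem: delta}.

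\section{Proof: part II - Serre relations} \label{sec: two}

Let $i \sim j$. Both sides of \eqref{R6} are additive in $\bA_j(z)$. We fix $t \in S_j$, put $y=x_t$, and write $\LHS_t$ and $\RHS_t$ for the two sides with $\bA_j(z)$ replaced by $B = \delta(z/y)Y_t$. Set
\[
g(w) = g_{ij}(w,y) = \frac{w-qy}{qw-y}, \qquad \psi(w_1,w_2) = \frac{(q-q\mi)\,y}{(qw_1-y)(qw_2-y)}.
\]
We will express both sides through the residues of
\begin{equation} \label{eq: f}
f(w) = \psi(w,w^*)\,h_i(w) = -q\mi C\kappa_i\,\frac{w-w^*}{\br{w}{q\mi y}}\,\vartheta_i(w).
\end{equation}
Because $\theta_i\theta_j=0$, the ratio $y/p$ is non-constant for every $p \in P_i$. In particular, $g$ and $\psi$ are regular at all the points where we evaluate them in \S \ref{sec: LHS}.

\subsection{The LHS} \label{sec: LHS}

The series $\delta(w_1/p_1)\delta(w_2/p_2)$, for distinct $(p_1,p_2) \in (F^\times)^2$, are linearly independent over $F$. A finite combination of them can therefore be multiplied, term by term, by any rational function which is regular at the points involved.

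The element $y$ commutes with $\bA_i(w)$, and Lemma \ref{lem: exchange} says that $B\bA_i(w) = g(w)\bA_i(w)B$. Clearing denominators, one checks that
\[
1 - [2]\,g(w_2) + g(w_1)g(w_2) = (q^2w_1-w_2)\,\psi(w_1,w_2).
\]
We move $B$ to the right, and use the symmetry of $\psi$ and then \eqref{eq: quadratic}:
\begin{equation} \label{eq: LHS}
\begin{aligned}
\LHS_t &= \psi(w_1,w_2)\Big(\Sym_{w_1,w_2}(q^2w_1-w_2)\bA_i(w_1)\bA_i(w_2)\Big)B \\
&= \sum_{p \in P_i}\delta_p(w_1,w_2)\,(\res_pf)\,B.
\end{aligned}
\end{equation}

\subsection{The RHS} \label{sec: RHS}

Take the series reading, and consider the fraction in \eqref{R6} before symmetrization. The delta functions allow us to put $z=y$, $w_2=w$ and $w_1=w^*$. Every factor then becomes a Laurent series in $w$, so we may calculate with rational functions and expand at the end.

By Lemma \ref{lem: Cartan}, we have $B\bTh_i(w) = (N/M)\bTh_i(w)B$, where, with $v=w+w^*$,
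\begin{align*}
N &= (w-qy)(w^*-qy) = c^2-qvy+q^2y^2, \\
M &= (qw-y)(qw^*-y) = q^2c^2-qvy+y^2.
\end{align*}
The numerator of the fraction is thus $\bTh_i(w)B$ multiplied on the left by
\begin{align*}
\frac{[2]y(M-q^{-2}N) + v(N-q^{-2}M)}{M} &= \frac{(q-q\mi)\,y\,([2]^2c^2-v^2)}{M} \\
&= -(w^*-q^2w)(w^*-q^{-2}w)\,\psi(w,w^*).
\end{align*}
The factor $w^*-q^2w$ cancels the denominator in \eqref{R6}, and \eqref{eq: h} converts what remains into $f$. By \eqref{eq: f}, we have $f(w^*)=-f(w)$. The possible poles of $f$ in $F^\times \setminus P_i$ are the two distinct points $q\mi y$ and $qy^*$, and all its poles in $F^\times$ are simple. Lemma \ref{lem: delta} therefore gives
\begin{equation} \label{eq: RHS}
\RHS_t = \delta(Cw_1w_2)\big(f(w_1)_+ + f(w_2)_+\big)B = \sum_{p \in F^\times}\delta_p(w_1,w_2)\,(\res_pf)\,B.
\end{equation}

\subsection{Comparison}

The sums \eqref{eq: LHS} and \eqref{eq: RHS} differ only in the terms $p=q\mi y$ and $p=qy^*$. By \eqref{eq: f} and \eqref{eq: basic res},
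\[
\RHS_t - \LHS_t = q\mi\kappa_i\,\vartheta_i(q\mi y)\,\big(\Sym_{w_1,w_2}\delta_{q\mi y}(w_1,w_2)\big)\,B.
\]
If $t$ has type $\pm$, this is zero, because $\br{z}{q\mi x_t}$ is a factor of the numerator in \eqref{eq: theta}. If $t$ has type $0$, then $y=c$ and $\vartheta_i(q\mi c) = \vartheta_i(qc)$. Summing over $t$ proves \eqref{eq: defect}.

Suppose that $\theta_j=1$, so that $\theta_i=0$. Then $\vartheta_i(qc)X''_j \neq 0$, since none of its factors vanishes. Moreover, $W_i(qc)W_i(q\mi c)$ is, up to a unit, a product of elements $\bw_{i,k}-q^nc$ with $n$ odd, and these are invertible in $\Pol$ by \eqref{eq: loc}. Hence $\vartheta_i(qc)X''_j \in Z_i(qc)\Pol$. This proves part (2) of Theorem \ref{thm: main}.

Finally, the polynomial $E$ from Convention \ref{conv} vanishes at $(q^{\mp1}c,q^{\pm1}c)$, so it annihilates \eqref{eq: defect}. The numerator $E\cdot\RHS$ used in the pointwise reading is therefore equal to $E\cdot\LHS$. By \eqref{eq: LHS}, the series $\LHS$ is a finite sum of delta functions supported at the points $(p,p^*)$ with $p \in P_i$. At these points $E \neq 0$, because $p$ is either non-constant or equal to $c$. Dividing term by term by $E$ thus returns $\LHS$, which completes the proof of part (1). \qed

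\end{document}
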